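# Domination in large grids: all radii, rectilinear polygons and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Pinlou, Rao and Thomassé determined the domination number of large rectangular grids by a computer-assisted argument. We prove, without computation, a sharp inequality for coverings of a half-space by Lee balls, and use it to extend their theorem in three directions. For every $k$, the distance-$k$ domination number of a large $m\times n$ grid equals $(m+2k)(n+2k)/(2k^2+2k+1)$ minus a periodic correction. For $k=1$ we obtain an explicit formula for all sufficiently wide rectilinear polygons. In every dimension $d$ with $2d+1$ prime, we determine the surface term of the domination number of a box. We also disprove a conjecture of Blessing, Insko, Johnson and Mauretour.

## 1. Introduction

Let $\gamma_k(G)$ be the least size of a vertex set $D$ such that every vertex of $G$ is within distance $k$ of $D$. Write $\gamma=\gamma_1$ and $G_{m,n}=P_m\square P_n$.

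### Previous results

Gonçalves, Pinlou, Rao and Thomassé [8], building on Guichard [11], proved Chang's conjecture [5]:
$$\gamma(G_{m,n})=\left\lfloor \frac{(m+2)(n+2)}5\right\rfloor-4\qquad(m,n\ge16).\tag{1}$$
They bound the *loss*, or wasted domination, along the border by computer. The method has since been adapted, with a new computation each time, to 2-domination and Roman domination [12], to cylinders [4], and to a triangular part of the grid [1].

For general $k$, put $p=2k^2+2k+1$. Improving on Fata, Smith and Sundaram [6], Grez and Farina [10] proved
$$\gamma_k(G_{m,n})\le\left\lfloor \frac{(m+2k)(n+2k)}p\right\rfloor-4\qquad(m,n>2p).\tag{2}$$
The case $k=2$ is due to Blessing, Insko, Johnson and Mauretour [2], who conjectured that it is tight for large grids. For $k\ge2$, the known lower bounds, such as $mn/p$, leave a gap linear in $m+n$.

In dimension $d\ge3$, the asymptotic density $1/(2d+1)$ of a minimum dominating set is known [9]. To my knowledge, the second-order term was not known in any such dimension.

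### New results

**Theorem A.** Let $k\ge1$ and $p=2k^2+2k+1$. There are an integer $N_k$ and a function $c_k:(\mathbb Z/p\mathbb Z)^2\to\frac1p\mathbb Z$ such that, for all $m,n\ge N_k$,
$$\gamma_k(G_{m,n})=\frac{(m+2k)(n+2k)}{p}-c_k(m\bmod p,\ n\bmod p).$$
Every value of $c_k$ is at least $2(p^2-1)/(3p)$. Moreover, $\gamma_k(C_n\square P_m)=n(m+2k)/p$ whenever $p\mid n$ and $m\ge N_k$.

This closes the linear gap for every $k$. It also shows that the constant $4$ in (2) can be replaced by about $4k^2/3$. For $k=2$ we get
$$\gamma_2(G_{m,n})\le\lfloor (m+4)(n+4)/13\rfloor-8,$$
so the conjecture of [2] for distance-2 domination fails for all large $m,n$. The cylinder formula was known for $k=1$ [4].

The function $c_k$ comes from the four corners, as the next theorem shows. Let $B=\{z\in\mathbb Z^d:|z|_1\le k\}$. A set $D\subseteq\mathbb Z^d$ *covers* $\Omega$ if $\Omega\subseteq D+B$. A *code* is a set $A$ whose balls $a+B$ partition $\mathbb Z^d$. Put
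$$\Omega^+=\Omega+[-k,k]^d,\qquad \Omega_t=\{z:z+[-t,t]^d\subseteq\Omega\},$$
where intervals are intervals of integers.

A *polygon* is a finite set $\Omega\subset\mathbb Z^2$ such that the union of the unit squares centred at its points is connected and bounded by disjoint simple closed curves. Holes are allowed. It is *$N$-wide* if any two sides without a common endpoint are at $\ell_\infty$-distance at least $N$. We identify $\Omega$ with the grid graph it induces.

Near a corner $v$, the polygon agrees with a set $K_v$. This is a quadrant if $v$ is convex, and the complement of a quadrant otherwise. For such a set $K$ and a code $A$, define the *corner saving*
$$s(A,K)=\sup_D\Big(|(A\cap K^+)\setminus D|-|D\setminus(A\cap K^+)|\Big),$$
where $D$ ranges over the covers of $K$ that differ from $A\cap K^+$ in finitely many points.

**Theorem B.** The corner savings are finite. For all $k,\nu$ there are $N,h$ such that every $N$-wide polygon $\Omega$ with at most $\nu$ corners has the following properties.

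1. Every minimum distance-$k$ dominating set of $\Omega$ agrees with a single code on $\Omega_h$.
2. With $A$ ranging over the $2p$ sets $\{kx\pm(k+1)y\equiv c \pmod p\}$,
$$\gamma_k(\Omega)=\min_A\Big(|A\cap\Omega^+|-\sum_{v\text{ convex}}s(A,K_v)\Big).$$
3. For $k=1$, with $A$ ranging over the ten sets $\{x\pm2y\equiv c\pmod5\}$,
$$\gamma(\Omega)=\min_A|A\cap\Omega^+|-\#\{\text{convex corners of }\Omega\}.$$

For a large rectangle, part 3 is formula (1). Part 1 gives the "fixed-height border-fixing property" of Rao and Talon [12] for all planar Lee balls, and for every minimum dominating set rather than just one.

**Theorem C.** Let $d\ge3$ with $2d+1$ prime. For all sufficiently large $n_1,\dots,n_d$,
$$\gamma(P_{n_1}\square\cdots\square P_{n_d})=\frac{\prod_i(n_i+2)}{2d+1}-O_d\Big(\sum_{i<j}\frac{n_1\cdots n_d}{n_in_j}\Big).$$
In particular, $\gamma(P_n\square P_n\square P_n)=(n^3+6n^2)/7+O(n)$.

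The thresholds in these theorems are not made explicit, and I do not evaluate $c_k$ in closed form for $k\ge2$. Formula (1) is used only for Theorem B(3). Nothing else depends on a computer.

The notion of loss comes from [8, 11], and the upper bounds start, as in [5, 6, 10], by restricting a code. The main new ingredient is Proposition 4.

## 2. Codes

From now on $p=|B|$, and we assume one of the following:

- $d=2$ and $k\ge1$;
- $d\ge3$, $k=1$, and $p=2d+1$ is prime.

Distances are $\ell_\infty$-distances unless stated otherwise. Put $f_D(z)=|D\cap(z+B)|$. Thus $A$ is a code exactly when $f_A\equiv1$, that is, when every ball contains exactly one point of $A$.

The next lemma collects known facts, with proofs for completeness. The constructions are due to Golomb and Welch [7], and periodicity for tiles of prime size is due to Szegedy [13].

**Lemma 1.** Codes exist. Every code is invariant under $p\mathbb Z^d$ and has density $1/p$ in each hyperplane $z_i=\text{const}$. For $d=2$, the codes are exactly the sets $\{kx\pm(k+1)y\equiv c\pmod p\}$.

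*Proof.* Let $d=2$, and put
$$\psi(x,y)=kx+(k+1)y,\qquad q=k(k+1),$$
so that $p=2q+1$. The kernel of $\psi$ is generated by $(k+1,-k)$, which has $\ell_1$-norm $2k+1$. Hence $\psi$ is injective on $B$, and
$$\psi:B\to[-q,q]\ \text{ is a bijection.}\tag{3}$$
So the listed sets are codes. Each contains exactly one of any $p$ consecutive points in a row or column, since $k$ and $k+1$ are coprime to $p$.

Conversely, let $A$ be a code containing $0$. Take a point $z$ with positive coordinates on the line $x+y=k+1$, and let $a\in A$ cover it. Since $|a|_1\ge2k+1$, we have $|a|_1=2k+1$ and $a\ge z$ coordinatewise. The ball $a+B$ meets the line in the points with $a_1-k\le x\le a_1$.

Suppose $a_1\ge k+2$. The same reasoning shows that $(a_1-k-1,a_2+1)$ is covered by $a'=a+(-k-1,k+1)\in A$. The point $(a_1-k,a_2+1)$ lies in neither $a+B$ nor $a'+B$, but all four of its neighbours lie in their union. This is impossible in a code. So $a_1\le k+1$, and likewise $a_2\le k+1$. Thus $a$ is $(k,k+1)$ or $(k+1,k)$.

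The same holds in each quadrant around each codeword. After a reflection, assume $v=(k,k+1)\in A$. This excludes $(-k,k+1)$, so $v^\perp=(-k-1,k)\in A$. Rotating the argument gives $-v,-v^\perp\in A$. Repeating it at each new codeword shows that $A$ contains $\mathbb Zv+\mathbb Zv^\perp=\{\psi\equiv0 \pmod p\}$. That lattice is a code, so it equals $A$.

Now let $d\ge3$. The set $\{\sum_i iz_i\equiv0\pmod p\}$ is a code. Let $A$ be any code. Modulo $p$, the $p$-th convolution power of $1_B$ is $1_{pB}$, where $pB=\{pb:b\in B\}$. Since $1_A*1_B=1$, we obtain $1_A*1_{pB}\equiv0\pmod p$. For $a\in A$, the number $|A\cap(a+pB)|$ lies in $[1,p]$, so it equals $p$. This proves periodicity.

If $1/p+\epsilon_j$ is the density of $A$ in $z_i=j$, then $\epsilon_{j-1}+(2d-1)\epsilon_j+\epsilon_{j+1}=0$. Taking $|\epsilon_j|$ maximal shows that all $\epsilon_j$ vanish. ∎

In particular, there are only finitely many codes.

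**Lemma 2.** There is $r\ge p$ such that, whenever $f_D=1$ on $z+[-r,r]^d$, the set $D$ agrees on $z+[-p,p]^d$ with a unique code.

*Proof.* If existence failed for every $r$, a subsequence of counterexamples with $z=0$ would converge pointwise to a code, a contradiction. Uniqueness follows from periodicity. ∎

Given $D$, call such a point $z$ *regular*, and call the code its *phase*, as in Peierls-type arguments. By periodicity, regular points at distance $1$ have the same phase.

## 3. The loss along a flat boundary

Put $e=d-1$ and write points as $(x,y)\in\mathbb Z^e\times\mathbb Z$. We call $y$ the *height*, and say that the point lies *over* $x$. Let $\mathbb H=\{y\ge0\}$.

In this section $D\subseteq\{y\ge-k\}$ is a cover of $\mathbb H$. Its *loss* is $g=f_D-1_{\mathbb H}\ge0$. All functions and sums are restricted to $y\ge-2k$, which contains the support of $g$.

For a code $A$, let $A^\circ=A\cap\{y\ge-k\}$, and let $g_A$ be the loss of $A^\circ$. It is supported on $y<0$. By Lemma 1, its column sum $\sum_y g_A(x,y)$ is $p\mathbb Z^e$-periodic in $x$, with mean
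$$\frac1p\sum_{b\in B}\#\{j\ge-k:j+b_d<0\}=\frac1p\sum_{b\in B}(k-b_d)=k.\tag{4}$$
We will show that no cover does better than $k$ per column. The first step compares $D$ with one code.

**Lemma 3.** Let $A$ be a code and let $\theta\ge0$ be finitely supported. Write $\operatorname{osc}_a\theta$ for the maximum minus the minimum of $\theta$ on $a+B$. Then
$$\sum\theta g\ \ge\ \sum\theta g_A-p\sum_{a\in D\triangle A^\circ}\operatorname{osc}_a\theta .$$

*Proof.* Let $P=A+(0,k)$ be the set of top points of the balls of $A$. It is a code, so every ball $a+B$ contains exactly one point $\pi(a)$ of $P$.

A point of $A$ belongs to $A^\circ$ exactly when its top point belongs to $\mathbb H$. Hence $g_A=0\le g$ on $P$, and
$$\sum\theta(g-g_A)\ge\sum\theta\,(1-p1_P)(g-g_A)=\sum_a(1_D-1_{A^\circ})(a)\sum_{z\in a+B}\big(\theta(z)-\theta(\pi(a))\big).$$
The inner sum has absolute value at most $p\operatorname{osc}_a\theta$. ∎

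A cover may follow different codes in different places, or follow no code at all. We handle this by an induction on scales. For $U\subset\mathbb Z^e$, let $\partial U$ be the set of lattice edges with exactly one end in $U$.

**Proposition 4.** There are $H,C\ge0$, depending only on $d$ and $k$, such that for every $D$ as above and every finite $U\subset\mathbb Z^e$,
$$\sum_{x\in U}\sum_{y\le H}g(x,y)\ \ge\ k|U|-C|\partial U|.$$

We use the following consequence of the edge-isoperimetric inequality of Bollobás and Leader [3]. If $S$ is a nonempty subset of the grid $[0,W)^e$ with $|S|\le W^e/2$, then at least $|S|^{1-1/e}$ edges of that grid leave $S$. For $e=1$ this is trivial.

*Proof.* Call $\alpha\in[0,k]$ *admissible* if the statement holds, for some $H$ and $C$, with $\alpha|U|$ in place of $k|U|$. Zero is admissible. It suffices to find $\delta=\delta(d,k)>0$ such that $\beta=\min(k,\alpha+\delta)$ is admissible whenever $\alpha$ is.

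**Parameters.** Let $H,C$ work for $\alpha$. We will choose $\eta>0$ small, depending only on $d,k$. We will then choose a multiple $W\ge r$ of $p$, large in terms of $\eta,H,C$. Put
$$\ell=W+r+k,\qquad \varepsilon=\frac1{2p(2\ell+1)^d},$$
and take a positive integer $M$ with $(1+\varepsilon)^M>(4\ell M+1)^d$. Put
$$Y=H+(2M+1)\ell+W^e,\qquad H'=Y+\ell,\qquad J=(H+r,\,H'-r].$$
Note that $|J|>W^e$. We show that $\beta$ is admissible with height $H'$.

Fix $D$ and $U$. Constants in $O(\cdot)$ depend only on $d,k$. Constants in $O_*(\cdot)$ may depend on all the parameters, but not on $D$ or $U$.

**Step 1: cells and their phases.** Partition $\mathbb Z^e$ into *cells* $Wi+[0,W)^e$, $i\in\mathbb Z^e$. The *cell-distance* of two cells is the distance between their indices. A cell $Q$ is *heavy* if the total loss in $Q\times(H,H']$ is at least $\eta W^e$. It is *quiet* if no cell within cell-distance $1$ is heavy.

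Every irregular point with height in $J$ is within distance $r$ of a point of positive loss with height in $(H,H']$. So if $Q$ is quiet, $Q\times J$ has at most $C_1\eta W^e$ irregular points, where $C_1=3^e(2r+1)^d$. We require $C_1\eta\le1/2$.

Then at least half of the columns $\{x\}\times J$ over $Q$ are entirely regular, and so is some slice $Q\times\{y\}$ with $y\in J$. All these columns therefore have the same phase $A_Q$. Two quiet cells at cell-distance $1$ have entirely regular slices at a common height, because $|J|>W^e$. So they have the same phase.

For quiet $Q$, call a point of $Q\times J$ *bad* unless it is regular with phase $A_Q$. Every point of $D\triangle A_Q^\circ$ in $Q\times J$ is bad.

Let $S_y$ be the set of bad points in the slice $Q\times\{y\}$, and let $I_y$ be the number of irregular points there. Bad points avoid the regular columns, so $|S_y|\le C_1\eta W^e\le W^e/2$. Each edge of the slice leaving $S_y$ has an irregular end. The isoperimetric inequality gives
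$$|S_y|\le (C_1\eta)^{1/e}W\cdot 2eI_y .$$
This has two consequences:

- **(a)** $Q\times J$ contains $O(\eta^{1+1/e}W^{e+1})$ bad points.
- **(b)** Each of them is within distance $W+r$ of a point of positive loss that has height in $(H,H']$ and lies over a cell within cell-distance $1$ of $Q$.

**Step 2: a horizontal cutoff.** Let $Z$ be the union of the heavy cells, and put
$$\varphi(x)=\min\big(1,\max(0,\operatorname{dist}(x,Z)/W-2)\big),$$
where the distance to the empty set is infinite. This function is $1/W$-Lipschitz. If $\varphi(x)>0$, then all cells within cell-distance $1$ of the cell of $x$ are quiet, and they have the same phase.

Call a cell *mixed* if it is within cell-distance $4$ of a heavy cell. If a cell is not mixed, then $\varphi=1$ on it and on its neighbours.

Call a cell *inner* if all cells within cell-distance $4$ lie in $U$. Call it *outer* if they are all disjoint from $U$, and a *border cell* otherwise. There are at most $9^e|\partial U|$ border cells. In each estimate below, border cells contribute $O_*(|\partial U|)$ and outer cells contribute nothing.

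Let $\tau$ be the number of heavy cells contained in $U$. At most $9^e\tau$ inner cells are mixed.

**Step 3: a vertical cutoff.** We use a standard ball-growing argument. Let $F$ be the set of points of positive loss in $U\times(H,H']$. Let $F_0$ consist of those of height at least $Y-\ell$, and put
$$F_j=\{z\in F:\operatorname{dist}(z,F_0)\le2j\ell\}.$$
Since $|F_M|\le(4\ell M+1)^d|F_0|$, some $j<M$ satisfies $|F_{j+1}|\le(1+\varepsilon)|F_j|$. Fix this $j$ and let
$$E=\{z=(x,y):\ y\le Y,\ \operatorname{dist}(z,F_0)>(2j+1)\ell\}.$$
The set $E$ is disjoint from $F_j$, and it contains every point of height at most $H+r+k$.

Call $a$ a *cut point* if it is a bad point over a quiet inner cell and $a+B$ meets both $E$ and its complement. For such $a$, (b) gives a point $z\in F$ within distance $\ell$ of every point of $a+B$.

If $a+B$ had a point of height greater than $Y$, then $z\in F_0$ and $a+B$ would miss $E$. So $a+B$ contains a point at distance at most $(2j+1)\ell$ from $F_0$, as well as a point at greater distance. It follows that $z\in F_{j+1}\setminus F_j$. Hence
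$$\#\{\text{cut points}\}\le(2\ell+1)^d\varepsilon|F_j|=\frac{|F_j|}{2p}.\tag{5}$$

**Step 4: comparison with the codes.** Let $\theta(x,y)=1_U(x)\varphi(x)1_E(x,y)$. For each code $A$, let $\theta_A$ equal $\theta$ over the quiet cells of phase $A$, and $0$ elsewhere. Then $\theta=\sum_A\theta_A$. We apply Lemma 3 to each $\theta_A$ and add the results.

For the main terms, split each inner cell into cubes of side $p$. On each cube $\varphi$ varies by at most $p/W$, and it is constant unless the cell is mixed. By (4),
$$\sum_A\sum\theta_Ag_A\ge k\sum_U\varphi-O(\tau W^{e-1})-O_*(|\partial U|).$$

For the error terms, suppose that $a\in D\triangle A^\circ$ lies over an inner cell $Q$ and that $\operatorname{osc}_a\theta_A\ne0$. By Step 2, $Q$ is quiet, $A=A_Q$, and $\theta_A=\varphi1_E$ on $a+B$. The ball meets $E$, so $a$ has height at most $Y+k\le H'-r$. There are two cases.

- If $a+B\subseteq E$, then $Q$ is mixed and the oscillation is at most $2k/W$. By (a), the number of such $a$ over $Q$ is at most $(H+r+k+1)W^e+O(\eta^{1+1/e}W^{e+1})$.
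- Otherwise the height of $a$ lies in $J$, so $a$ is a cut point. The oscillation is at most $1$.

Using (5), we conclude that
$$\sum\theta g\ge k\sum_U\varphi-\tau W^e\,O\Big(\eta^{1+1/e}+\frac{H+1}W\Big)-\frac{|F_j|}2-O_*(|\partial U|).\tag{6}$$

**Step 5: the induction hypothesis.** Let $\chi=1_U(1-\varphi)$ and $\theta'(x,y)=\chi(x)1_{y\le H}$. Apply the admissibility of $\alpha$ to the sets $\{\chi>t\}$, and integrate over $0<t<1$. This gives
$$\begin{aligned}\sum\theta'g&\ge\alpha\sum\chi-C\sum_{\text{edges }xx'}|\chi(x)-\chi(x')|\\&\ge\alpha\sum_U(1-\varphi)-O(C\tau W^{e-1})-O_*(|\partial U|).\end{aligned}\tag{7}$$

Let $\Lambda=\sum_{x\in U}\sum_{y\le H'}g(x,y)$. The weight $\theta+\theta'$ is at most $1$ and is supported in the range of this sum. It vanishes on $F_j$, and on $Q\times(H,H']$ for every heavy $Q$. Therefore
$$\Lambda-\sum(\theta+\theta')g\ \ge\ \max(|F_j|,\tau\eta W^e)\ \ge\ \frac{|F_j|}2+\frac{\tau\eta W^e}2.\tag{8}$$
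Since $k\ge\beta$ and $\alpha\ge\beta-\delta$, we also have
$$k\sum_U\varphi+\alpha\sum_U(1-\varphi)\ge\beta|U|-9^e\delta\tau W^e-O_*(|\partial U|).$$
Combining this with (6)–(8),
$$\Lambda\ge\beta|U|+\tau W^e\Big(\frac\eta2-9^e\delta-O(\eta^{1+1/e})-O\Big(\frac{H+C+1}W\Big)\Big)-O_*(|\partial U|).$$

Choose $\eta=\eta(d,k)\le 1/(2C_1)$ so that the first $O$-term is at most $\eta/8$. Put $\delta=\eta/(8\cdot9^e)$. Then choose $W$ so that the second $O$-term is at most $\eta/8$. The bracket is positive, so $\beta$ is admissible. As $\delta$ depends only on $d$ and $k$, finitely many steps reach $k$. ∎

**Local form.** Suppose $D$ covers a set $R$ that agrees with $\mathbb H$ within distance $k$ of the slab $U\times[-2k,H]$. Applying Proposition 4 to $(D\cap\{y\ge-k\})\cup(\mathbb H\setminus R)$ gives
$$\sum_{U\times[-2k,H]}(f_D-1_R)\ge k|U|-C|\partial U|.\tag{9}$$
From now on, $H$ and $C$ are the constants of Proposition 4.

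## 4. Boxes: proof of Theorem C

For any finite set $R$ and any code $A$, the set $A\cap R^+$ covers $R$. Averaging over translates of $A$ shows that
$$R\text{ has a cover of size at most }|R^+|/p.\tag{10}$$

Let $R$ be a box with large sides $n_1,\dots,n_d$. Moving each centre to the nearest point of $R$ turns a cover into a distance-$k$ dominating set. So $\gamma_k(R)$ is the least size of a cover.

For a finite cover $D$, the loss $f_D-1_R$ is nonnegative and has total $p|D|-|R|$. Apply (9) to each face, with $U$ equal to the face minus a margin of width $H+k+1$. The $2d$ slabs are disjoint. Writing $\Sigma=\sum_{i<j}|R|/(n_in_j)$, we obtain
$$p|D|\ge|R|+2k\sum_i\frac{|R|}{n_i}-O(\Sigma)=|R^+|-O(\Sigma).$$
Together with (10), this proves Theorem C. ∎

For $d=2$ we have $\Sigma=1$, so the same argument gives, for large $m$ and $n$,
$$\gamma_k(G_{m,n})\ge\frac{(m+2k)(n+2k)}p-O_k(1).\tag{11}$$

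## 5. Polygons: proof of Theorem B

Now $d=2$. Constants in $O(1)$ depend only on $k$ and $\nu$, and $N$ is large compared with all of them. In any square of bounded size, $\Omega$ then agrees with the empty set, the plane, a half-plane, a quadrant, or the complement of a quadrant.

In each nonempty model, graph distance equals $\ell_1$-distance. Also, an exterior centre can be moved into the set without uncovering any of its points. For $\{\max(x,y)\ge0\}$, move it repeatedly by $(1,1)$; in the other cases, move it to the nearest point. Hence $\gamma_k(\Omega)$ is the least size of a cover of $\Omega$.

### The interior

Let $D$ be a minimum distance-$k$ dominating set, and let $\operatorname{per}\Omega$ denote the perimeter. By (10), the total loss is at most
$$|\Omega^+|-|\Omega|=k\operatorname{per}\Omega+O(1).$$
By (9), disjoint slabs along the sides carry loss at least $k\operatorname{per}\Omega-O(1)$. These slabs miss $\Omega_{H+1}$, so the loss on $\Omega_{H+1}$ is $O(1)$. With $t=H+r+1$, the set $\Omega_t$ therefore contains $O(1)$ irregular points.

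Let $L=O(1)$ exceed their number by at least $2$. Every $L\times L$ square in $\Omega_t$ has an entirely regular row and an entirely regular column. So all its entirely regular rows and columns have one phase. Two such squares differing by a unit shift share a regular row or column.

Since $N$ is large, these squares cover $\Omega_t$ and are connected under unit shifts. They therefore have a common phase $A$. Every point of
$$X=(D\triangle A)\cap\Omega_t$$
is within distance $L$ of an irregular point of $\Omega_t$. Hence $|X|=O(1)$.

Join two points of $X$ if their balls meet. Suppose that a component $T$ lies in $\Omega_{t+2k}$. Then no ball centred in $(D\triangle A)\setminus T$ meets $T+B$. Thus
$$u=(1_{D\cap T}-1_{A\cap T})*1_B$$
equals $f_D-1\ge0$ on $T+B$, and it vanishes elsewhere. It is not identically zero, since the ring of Laurent polynomials has no zero divisors. Summing $u$ gives $|D\cap T|>|A\cap T|$. Replacing $D\cap T$ by $A\cap T$ then gives a smaller cover, a contradiction.

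So every component has a point outside $\Omega_{t+2k}$. Components have diameter $O(1)$, so $D=A$ on $\Omega_h$ for some $h=O(1)$. This proves part 1. We may assume $h\ge3k$.

### Straightening the sides

**Lemma 5.** Some minimum cover of $\Omega$ differs from $A\cap\Omega^+$ only within distance $O(1)$ of the corners.

*Proof.* Start from $D$ and treat the sides one at a time. Choose coordinates so that the boundary row of the side is $[0,m)\times\{0\}$, with $\Omega$ above it.

For $b\in\mathbb Z^2$, let $\lambda(b)$ be the unique point of $A$ with $\lambda(b)+(0,k)\in b+B$. Then $\lambda(a)=a$ for $a\in A$. We claim that, if $a\in A\setminus\{\lambda(b)\}$ and $a+B$ meets $b+B$, then
$$a_2>\lambda(b)_2\quad\text{and}\quad|a_1-\lambda(b)_1|\le3k.\tag{12}$$
Indeed, $v=a-\lambda(b)$ satisfies $|v-(0,k)|_1\le3k$ and $|v|_1\ge2k+1$. The first inequality bounds $|v_1|$. If $v_2\le0$, then $|v-(0,k)|_1=|v|_1+k>3k$, a contradiction.

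Put $\rho=20kh$ and
$$V=\{a\in A:\ -3k\le a_2\le h,\ \ \rho-3ka_2\le a_1\le m-\rho+3ka_2\}.$$
Within distance $4k$ of $V$, the sets $\Omega$, $\Omega^+$ and $\Omega_h$ agree with $\{y\ge0\}$, $\{y\ge-k\}$ and $\{y\ge h\}$ respectively. These neighbourhoods are disjoint for different sides.

Delete every $b\in D$ with $\lambda(b)\in V$. Then insert every $a\in V$ with $a_2\ge-k$.

*The size does not increase.* For each inserted $a$, the point $a+(0,k)$ lies in $\Omega$. It was covered by some $b\in D$. This $b$ has $\lambda(b)=a$, so it was deleted.

*The result is a cover.* Suppose $z\in\Omega$ was covered by a deleted point $b$, and let $a\in A$ cover $z$. Then $a_2\ge-k$. Either $a=\lambda(b)$ or (12) applies, so $a$ satisfies the inequalities on $a_1$ that define $V$. If $a_2\le h$, then $a$ was inserted. Otherwise $a\in A\cap\Omega_h\subseteq D$ and $\lambda(a)=a\notin V$, so $a$ was kept.

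The new cover lies in $\Omega^+$ and still agrees with $A$ on $\Omega_h$. It also agrees with $A$ on $[2\rho,m-2\rho]\times[-k,h]$, since $\lambda$ maps this rectangle into $V$. Treating all the sides proves the lemma. ∎

### The corners

Let $K$ be a quadrant. Any finite modification of $A\cap K^+$ that covers $K$ can be made at one corner of a sufficiently large square $R$. Take the side of $R$ congruent to $-2k$ modulo $p$, so that $|A\cap R^+|=|R^+|/p$. By (11), the saving is $O_k(1)$. So $s(A,K)$ is finite, and the supremum is attained.

Next let $K=\{\max(x,y)\ge0\}$. To each $a\in A\cap K^+$ assign a *marker*: the point $a+(0,k)$ if $a_2\ge a_1$, and $a+(k,0)$ otherwise. Every marker lies in $K$.

Two markers of the same type have $\ell_1$-distance at least $2k+1$. So do two markers of different types, because their values of $y-x$ differ by at least $2k+1$. Hence a ball contains at most one marker. The markers of deleted centres must be covered by distinct new centres, so $s(A,K)=0$.

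Up to isometry there are finitely many pairs $(A,K)$. For large $N$, optimal modifications can therefore be made independently at all convex corners of $\Omega$. This proves "$\le$" in part 2.

Conversely, the cover in Lemma 5 determines at each corner $v$ a finite modification of $A\cap K_v^+$ that covers $K_v$. Its saving is at most $s(A,K_v)$. This proves "$\ge$".

### The case $k=1$

Let $K=\{x,y\ge0\}$. After exchanging the coordinates if necessary, $A=\{x+2y\equiv c\pmod5\}$. In each row of the table, the inserted points cover every point of $K$ covered by the deleted ones.

| $c$ | delete | insert |
|---|---|---|
| 0 | $(0,0),(2,-1),(-1,3)$ | $(1,0),(0,2)$ |
| 1 | $(1,0),(-1,1),(3,-1)$ | $(0,1),(2,0)$ |
| 2 | $(-1,-1)$ | none |
| 3 | $(0,-1),(-1,2)$ | $(0,1)$ |
| 4 | $(-1,0),(1,-1)$ | $(0,0)$ |

These moves, of the kind used by Chang [5], show that $s(A,K)\ge1$.

Now take a large square $R$ with side congruent to $3$ modulo $5$. Every code has $|A\cap R^+|=|R^+|/5$. By (1) and part 2, the four savings of any code sum to at most $4$. Hence every convex corner saving equals $1$, which proves part 3. ∎

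## 6. Proof of Theorem A

**The formula.** Apply Theorem B(2) to $R=[0,m)\times[0,n)$. It gives the stated formula, with
$$c_k=\max_A\Big(\frac{|R^+|}p-|A\cap R^+|+\sum_v s(A,K_v)\Big).\tag{13}$$
Increasing $m$ by $p$ increases both $|R^+|/p$ and $|A\cap R^+|$ by $n+2k$. It translates two of the quadrants by a period of $A$. The same holds for $n$. So (13) depends only on $m$ and $n$ modulo $p$.

**Cylinders.** Let $p\mid n$. Restrict a code to $\mathbb Z\times[-k,m+k)$, reduce modulo $n$, and move exterior points to the boundary rows. This gives a distance-$k$ dominating set of $C_n\square P_m$ with at most $n(m+2k)/p$ points.

Conversely, lift any distance-$k$ dominating set $D$ periodically to $\mathbb Z\times[0,m)$. Then $t+2$ consecutive periods cover a $tn\times m$ rectangle, so $(t+2)|D|\ge\gamma_k(G_{tn,m})$. Letting $t\to\infty$ gives $|D|\ge n(m+2k)/p$.

**The lower bound on $c_k$.** Near a corner, we replace the code by a slightly denser lattice that is aligned with both sides.

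Recall that $\psi=kx+(k+1)y$, $q=k(k+1)$ and $p=2q+1$. Let $K=\{x,y\ge0\}$. For $0\le w\le2q$, put
$$A_w=\{\psi\equiv q-w\pmod p\},$$
$$X_w=\{((k+1)a,\,kb):\ a,b\ge0,\ a+b\text{ odd},\ a+b<2w\}.$$
Then $|X_w|=\sum_{i=0}^{w-1}(2i+2)$.

We claim that $X_w$ covers $K\cap\{\psi<2qw\}$. Let $z\in K$ satisfy $2qi\le\psi(z)<2q(i+1)$ with $0\le i<w$. By (3), we can write $z=u+v$ with $\psi(u)=(2i+1)q$ and $v\in B\setminus\{(0,k)\}$. By divisibility, $u=((k+1)a,kb)$ with $a+b=2i+1$. Since $u_1\ge-k$ and $u_2>-k$, we have $a,b\ge0$. This proves the claim.

By (3) again, a point with $\psi\ge2qw$ is covered in $A_w$ by a centre with $\psi\ge(2w+1)q$. So we still have a cover of $K$ after deleting all points of $A_w\cap K^+$ with $\psi<(2w+1)q$ and inserting $X_w$.

We now count deleted points. Parametrize the line $\psi=t$ by $\sigma=x+y$, so that $x=(k+1)\sigma-t$ and $y=t-k\sigma$. The conditions $x,y\ge-k$ become
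$$\lfloor t/(k+1)\rfloor\le\sigma\le\lfloor t/k\rfloor+1.$$
For $0\le i<w$ and $j=w-1-i$, the deleted line $t=q-w+ip=(2i+1)q-j-1$ therefore has at least $2i+2+\mu_j$ points in $K^+$, where
$$\mu_j=1-\lfloor j/k\rfloor+\lfloor j/(k+1)\rfloor.$$

In addition, the $q/2$ points of $K^+$ with $x+y\le-k-1$ have $\psi<-q$. They lie on none of the lines just counted, and each is deleted for exactly one $w$. Hence
$$\sum_{w=0}^{2q}s(A_w,K)\ge\frac q2+\sum_{w=0}^{2q}\sum_{j=0}^{w-1}\mu_j=\frac q2+\sum_{j=0}^{2q-1}(2q-j)\mu_j .$$

For positive integers $b\mid M$,
$$\sum_{j=0}^{M-1}(M-j)\Big\lfloor\frac jb\Big\rfloor=\sum_{l=0}^{M/b-1}\binom{lb+1}2=\frac M{12}\Big(\frac{M(2M+3)}b-3M-3+b\Big).$$
Apply this with $M=2q$ and $b=k,k+1$, using $1/k-1/(k+1)=1/q$. We obtain
$$\sum_{w=0}^{2q}s(A_w,K)\ge\frac q2+q(2q+1)-\frac{q(8q+5)}6=\frac{2q(q+1)}3=\frac{p^2-1}6 .$$

Finally, average the expression in (13) over the $p$ translates of one code. The term $|R^+|/p-|A\cap R^+|$ has mean zero. At each corner, the pair $(A,K_v)$ runs through the $p$ pairs $(A_w,K)$ up to isometry, because reflection in the diagonal of $K$ exchanges the two families of codes. Therefore
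$$c_k\ge\frac4p\cdot\frac{p^2-1}6=\frac{2(p^2-1)}{3p}.\qquad∎$$
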